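\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\resK}{\widetilde{K}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}

\title{A short proof of faithful tropicalization in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

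\begin{document}

\begin{abstract}
Cueto and Markwig showed that one extra coordinate, linear in $y$ and
quadratic in $x$, makes the tropicalization of a genus two curve
$y^2=P(x)$ faithful on its minimal Berkovich skeleton. We give a short
proof that needs no computer and works in every residue characteristic
other than two. First, an extremal choice of the coordinate $x$ exhibits
the skeleton as a double cover of a tree with at most three edges.
Second, we observe that the planar tropicalization already preserves the
length of each edge, and only fails to separate the two sheets. Finally,
a product formula shows that the extra coordinate separates them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be an algebraically closed field with a non-trivial
non-Archimedean absolute value $|\cdot|=\exp(-\val)$. We assume that its
residue field $\resK$ does not have characteristic two, so $|2|=1$. A
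smooth projective genus two curve $\cX$ over $K$ is a double cover
$\pi\colon\cX\to\PP^1$ with six branch points. Placing two of them at $0$
and $\infty$ gives an equation
\begin{equation}\label{eq:curve}
 y^2=P(x):=x(x-\alpha_2)(x-\alpha_3)(x-\alpha_4)(x-\alpha_5).
\end{equation}
We set
\[
 r_i:=|\alpha_i|,\qquad \delta:=|\alpha_3-\alpha_4|,\qquad
 \omega_i:=\log r_i,\qquad d_{34}:=\log\delta,
\]
and order the roots so that $r_2\le r_3\le r_4\le r_5$. We call
\eqref{eq:curve} \emph{normalized} if $|\alpha_i-\alpha_j|=r_j$ for all
$i<j$, with one permitted exception: when $r_2<r_3=r_4<r_5$, we allow
$\delta<r_4$. The equations on which Cueto and Markwig perform their
re-embedding \cite[Remark 1.3, Table 5.1, Lemma 6.1]{CM} are all
normalized.

The goal of this note is a direct proof of their re-embedding theorem. It
requires a description of the minimal Berkovich skeleton $\Gamma$ of
$\cX$, which we prove from scratch in Section~\ref{sec:class}. This
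recovers \cite[Theorem 1.1]{CM}:

\begin{theorem}\label{thm:class}
Every smooth genus two curve over $K$ has a normalized equation. For such
an equation, $\pi$ restricts to a harmonic map of degree two from $\Gamma$
onto an explicit metric tree. The weighted metric graph $\Gamma$ is
determined by the numbers $\omega_i$ and $d_{34}$ as in
Table~\ref{tab:types}.
\end{theorem}

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|l|l|l|}
\hline
Type & Conditions & Minimal skeleton & Lengths\\
\hline\hline
(I) & $\omega_2<\omega_3<\omega_4<\omega_5$
 & two loops joined by a bridge & $\ell_1,\ell_2,\ell_b$\\
(II) & $\omega_2<\omega_3=\omega_4<\omega_5$, $d_{34}<\omega_4$
 & theta graph & $\ell_0,\ell_1,\ell_2$\\
(III) & $\omega_2<\omega_3=\omega_4<\omega_5$, $d_{34}=\omega_4$
 & two loops at one vertex & $\ell_1,\ell_2$\\
(IV) & $\omega_2<\omega_3<\omega_4=\omega_5$
 & loop, bridge, genus one vertex & $\ell_2,\ell_b$\\
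(V) & $\omega_2=\omega_3<\omega_4=\omega_5$
 & bridge between genus one vertices & $\ell_b$\\
(VI) & $\omega_2<\omega_3=\omega_4=\omega_5$
 & loop at a genus one vertex & $\ell_2$\\
(VII) & $\omega_2=\omega_3=\omega_4=\omega_5$
 & genus two vertex & none\\
\hline
\end{tabular}
\smallskip
\caption{The seven types. Here $\ell_0=2(\omega_4-d_{34})$,
$\ell_1=2(\omega_5-\omega_4)$, $\ell_2=2(\omega_3-\omega_2)$, and the
bridge has length $\ell_b=(\omega_4-\omega_3)/2$. The two orderings not
listed are the mirror images of (IV) and (VI) under
$x\mapsto 1/x$.}\label{tab:types}
\end{table}

The correspondence between trees on six leaves and genus two skeleta
appears earlier in work of Ren, Sam and Sturmfels \cite{RSS}. We obtain it
by taking square roots of $P$ on discs and annuli. This technique is
classical \cite{Bosch}, and our use of it is close to that of Stoll
\cite{Stoll} and Katz and Kaya \cite{KK}.

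The na\"ive tropicalization $(\log|x|,\log|y|)$ is invariant under the
hyperelliptic involution $\iota$. Outside Types (V) and (VII), $\iota$ acts
non-trivially on $\Gamma$, so this tropicalization is not faithful. The
main result, proved in Section~\ref{sec:faithful}, repairs it:

\begin{theorem}[Cueto--Markwig {\cite[Theorem 1.2]{CM}}]\label{thm:main}
Let \eqref{eq:curve} be a normalized equation of any type. Write
$\alpha_3=\beta_3^2$, $\alpha_4=\beta_4^2$ and $\alpha_5=-\beta_5^2$, with
signs chosen so that $|\beta_3-\beta_4|\le|\beta_3+\beta_4|$, and set
\begin{equation}\label{eq:f}
 f(x,y):=y-\beta_3\beta_4\beta_5\,x+\beta_5\,x^2 .
\end{equation}
Let $\cX^\circ\subset(K^*)^3$ be the curve defined by $y^2=P(x)$ and
$z=f(x,y)$. Then tropicalization maps the minimal skeleton $\Gamma$
isometrically onto a subgraph of $\Trop\cX^\circ\subset\RR^3$.
\end{theorem}

The polynomial \eqref{eq:f} is the one found in \cite{CM}. The proof given
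there reconstructs the whole tropical space curve from the Newton
subdivisions of its coordinate projections, one type at a time. For the
theta graph, this is a computer-assisted analysis of 17 cones of
parameters and 13 combinatorial types, and it excludes residue
characteristic three \cite[Section 6.5]{CM}. Markwig, Ristau and Schleis
\cite{MRS} extended that method to genus three, again by computer, and they
quote the genus two case from \cite{CM}.

Faithful tropicalizations in dimension three were also constructed by
Baker and Rabinoff for arbitrary curves \cite[Theorem 8.2]{BR}, by Wagner
for Mumford curves of genus two under some length restrictions
\cite{Wagner}, and by Gunn and Jell for all Mumford curves \cite{GJ}. These
constructions obtain their coordinates through the Jacobian. They do not
keep $x$ and $y$ or give a polynomial such as \eqref{eq:f}, so they do not
imply Theorem~\ref{thm:main}.

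Our proof never computes $\Trop\cX^\circ$. As Baker, Payne and Rabinoff do
for elliptic curves \cite[Section 6]{BPR16}, we evaluate the coordinates
directly on $\Gamma$. The functions $x$ and $y$ already give each edge its
correct length and distinguish the orbits of $\iota$. Writing $f=y-q(x)$,
it remains to see that $|y-q|\neq|y+q|$ wherever $\iota$ moves a point of
$\Gamma$. This holds because $q$ is an approximate square root of $P$ at
those points, as the product formula \eqref{eq:product} shows.
(Approximation of $P$ by squares is a familiar tool for semistable
reduction in residue characteristic two; see, for instance, \cite{FY}.)
The further results of \cite{CM} on the combinatorics of the whole space
curve, on extended skeleta and on Igusa invariants are neither used nor
reproved here.

\begin{remark}[\textbf{An effective procedure}]
The proofs give a recipe for embedding any genus two curve faithfully. Send
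each of the 15 pairs of branch points to $\{0,\infty\}$, and keep a pair for
which the other four have the most distinct absolute values. Then extract
three square roots and write down \eqref{eq:f}. The first step replaces the
two algorithms in \cite[Section 5]{CM}.
\end{remark}

\section{Skeleta and faithful tropicalization}\label{sec:prelim}

In this section, we state the general facts on analytic curves that we
need, all taken from \cite{BPR13}. Analytic spaces are formed over the
completion of $K$, which is again algebraically closed. For $a\in K$ and
$r>0$, we let $\zeta(a,r)\in\PP^{1,\an}$ be the supremum norm of the disc
$|x-a|\le r$. At this point we have $|x-a'|=\max\{r,|a-a'|\}$ for all
$a'\in K$. The skeleton of an open annulus $\{r'<|x-a|<r''\}$ is the
interval $\{\zeta(a,r):r'<r<r''\}$, with arc length parameter $\log r$.

A \emph{semistable vertex set} of $\cX$ is a finite set of type two points
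of $\cX^{\an}$ whose complement is a disjoint union of open discs and
finitely many open annuli. Together with the skeleta of these annuli, it
forms a metric graph, called a \emph{skeleton} of $\cX$. The \emph{genus}
of a vertex is the genus of its residue field over $\resK$.

\begin{enumerate}
\item[(F1)] A curve of genus at least two has a unique minimal skeleton. A
skeleton with no one-valent vertex of genus zero is the minimal one
\cite[Section 4]{BPR13}.
\item[(F2)] If $h$ is a non-zero rational function, then $\log|h|$ is
continuous and piecewise affine with integer slopes on each skeleton
\cite[Theorem 5.15]{BPR13}.
\end{enumerate}

Suppose that $h_1,\dots,h_n$ embed a dense open subset of $\cX$ in
$(K^*)^n$. The associated tropical curve is the image of its analytification
under $\trop=(\log|h_1|,\dots,\log|h_n|)$, and it is metrized by lattice
length. Since $\Gamma$ contains no closed points of $\cX$, the map $\trop$
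is defined on all of $\Gamma$.

\begin{definition}
The tropicalization is \emph{faithful} if $\trop$ maps $\Gamma$
isometrically onto its image, that is, if $\trop|_\Gamma$ is injective and
preserves the lengths of paths.
\end{definition}

By (F2), $\Gamma$ is a finite union of segments on which $\trop$ has
constant velocity in $\ZZ^n$. The length of such a segment gets multiplied
by the greatest common divisor of the entries of its velocity. Faithfulness
therefore means that \emph{$\trop|_\Gamma$ is injective and all these
velocities are primitive}.

\section{The classification of minimal skeleta}\label{sec:class}

In this section, we prove Theorem~\ref{thm:class}. We begin with the choice
of coordinate.

\begin{lemma}\label{lem:normal}
Among the coordinates $x$ on $\PP^1$ for which $0$ and $\infty$ are branch
points, choose one that maximizes the number of distinct values among
$r_2,\dots,r_5$. Then \eqref{eq:curve} is normalized.
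\end{lemma}

\begin{proof}
Suppose that $|\alpha_i-\alpha_j|<r_j$ for some $i<j$. Then $r_i=r_j$. If
$r_i=r_2$, consider the coordinate $x-\alpha_i$. The value $r_2$ is still
attained, by the branch point $-\alpha_i$, and each value $r_k>r_2$ is still
attained, by $\alpha_k-\alpha_i$. In addition, the new value
$|\alpha_j-\alpha_i|<r_2$ appears. This contradicts maximality. The
coordinate $1/x$ is also maximal, and
$|1/\alpha_i-1/\alpha_j|<1/r_i$, so the same argument excludes $r_i=r_5$.
Hence $r_2<r_i=r_j<r_5$, which forces $(i,j)=(3,4)$.
\end{proof}

From now on we fix an arbitrary normalized equation. Type (II) is the case
$\delta<r_4$. Set
\[
 V:=\{\zeta(0,r_2),\ \zeta(0,r_3),\ \zeta(0,r_4),\ \zeta(0,r_5),\
 \zeta(\alpha_4,\delta)\}
 \qquad\text{and}\qquad c:=\zeta(0,r_4)=\zeta(\alpha_4,r_4),
\]
where some of the five points coincide. The components of
$\PP^{1,\an}\smallsetminus V$ are open discs, together with those of the
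following annuli that are non-empty:
\[
\begin{aligned}
 A_0&=\{\delta<|x-\alpha_4|<r_4\}, &\qquad A_1&=\{r_4<|x|<r_5\},\\
 A_2&=\{r_2<|x|<r_3\}, & B&=\{r_3<|x|<r_4\}.
\end{aligned}
\]
Let $e_0,e_1,e_2,b$ be their skeleta, and put
$T:=V\cup e_0\cup e_1\cup e_2\cup b$. Thus $T$ is the segment from
$\zeta(0,r_2)$ to $\zeta(0,r_5)$, with an extra arm $e_0$ attached at $c$ in
Type (II).

Because the equation is normalized, the six branch points lie in six
different discs. The discs containing $0$ and $\infty$ are attached to $T$
at $\zeta(0,r_2)$ and $\zeta(0,r_5)$, respectively. The disc containing
$\alpha_i$ is attached at $\zeta(0,r_i)$, except that in Type (II) those
containing $\alpha_3$ and $\alpha_4$ are attached at
$\zeta(\alpha_4,\delta)$.

\begin{proposition}\label{prop:skeleton}
The minimal skeleton is $\Gamma=\pi^{-1}(T)$. Each $e_i$ is covered by two
edges of the same length as $e_i$, and $b$ is covered by one edge of half
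its length. The set of points of $T$ with two preimages is
\[
 S:=\begin{cases}
 e_0\cup e_1\cup e_2\cup\{c\} & \text{in Type (II)},\\
 e_1\cup e_2 & \text{otherwise}.
 \end{cases}
\]
\end{proposition}

\begin{proof}
Let $U$ be a component of $\PP^{1,\an}\smallsetminus V$. If $\infty\in U$, we
use the coordinate $w=1/x$ on $U$. Otherwise we use $w=x-a$, where $a$ is a
center of the disc or annulus $U$, chosen to be the branch point if $U$
contains one. On $U$, each linear factor of $P$ has the form
$\lambda w^k(1+u)$, where $\lambda$ is a non-zero constant,
$k\in\{0,\pm1\}$, and $u$ is analytic with $|u|<1$. The binomial series of
$(1+u)^{1/2}$ has coefficients in $\ZZ[1/2]$, so it converges on $U$.
Therefore
\begin{equation}\label{eq:local}
 P=w^m h^2\quad\text{on }U,
\end{equation}
where $h$ is an analytic unit of constant absolute value. On a disc, $m$ is
$0$, $1$ or $-5$. On an annulus, $m$ counts the roots of $P$ in its hole, so
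\begin{equation}\label{eq:m}
 m=2,\ 4,\ 2,\ 3\qquad\text{on}\qquad A_0,\ A_1,\ A_2,\ B,
 \quad\text{respectively}.
\end{equation}
If $m$ is even, then $\pi^{-1}(U)$ consists of the two copies
$y=\pm w^{m/2}h$ of $U$. If $m$ is odd, then $s=y/(w^{(m-1)/2}h)$ identifies
$\pi^{-1}(U)$ with the cover $s^2=w$ of $U$. This is again a disc or an
annulus, with coordinate $s$. Hence $\pi^{-1}(V)$ is a semistable vertex set
with skeleton $\pi^{-1}(T)$, and the edges are as claimed.

Next, let $v\in V$, and let $n(v)$ be the number of directions at $v$ that
contain an odd number of branch points. These are the discs at $v$
containing a branch point, and the direction of $b$ if $b$ is adjacent to
$v$. Scale $P$ by a constant so that $|P(v)|=1$. Its reduction at $v$ is a
rational function on $\PP^1_{\resK}$ with odd order at exactly $n(v)$
points. If $n(v)>0$, this reduction is not a square. Then $v$ has one
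preimage, of genus $n(v)/2-1$ by the Riemann--Hurwitz formula. The only
vertex with $n(v)=0$ is $c$ in Type (II). There the reduction is a square, so
by Hensel's lemma $c$ has two preimages, both of genus zero. They are
exchanged by $\iota$, so both are trivalent.

It follows that every vertex over an endpoint of some $e_i$ has valency at
least two. A one-valent vertex must therefore lie over an end $v$ of $T$
adjacent to $b$. Three branch points are attached at such an end, so
$n(v)=4$ and the vertex has genus one. By (F1), the skeleton is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Lemma~\ref{lem:normal} gives a normalized equation. By
Proposition~\ref{prop:skeleton}, the map $\pi\colon\Gamma\to T$ has
stretching factor one over each $e_i$ and two over $b$. It is thus harmonic
of degree two, with local degree one over $S$ and two elsewhere. The same
holds after adding the six legs towards the branch points, over which the
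cover is $s^2=w$. The edges $e_0,e_1,e_2,b$ have lengths $\omega_4-d_{34}$,
$\omega_5-\omega_4$, $\omega_3-\omega_2$, $\omega_4-\omega_3$. Doubling the
$e_i$, halving $b$, and using the genera $n(v)/2-1$ gives
Table~\ref{tab:types}.
\end{proof}

\begin{remark}
In \cite[Table 5.1]{CM}, the two outer branch points are elements
$\alpha_1,\alpha_6\in K^*$ with $|\alpha_1|<r_2$ and $|\alpha_6|>r_5$. The
map $x\mapsto(x-\alpha_1)/(1-x/\alpha_6)$ moves them to $0$ and $\infty$
without changing $r_i$ or $|\alpha_i-\alpha_j|$ for $2\le i,j\le5$. So the
two tables carry the same information.
\end{remark}

\section{Faithful re-embedding in dimension three}\label{sec:faithful}

In this section, we prove Theorem~\ref{thm:main}. Put
\[
 \gamma:=\beta_3\beta_4\qquad\text{and}\qquad q(x):=\beta_5\,x(\gamma-x),
 \qquad\text{so that}\qquad z=y-q(x).
\]
We have $q^2=-\alpha_5x^2(x-\gamma)^2$ and
$(x-\alpha_3)(x-\alpha_4)=(x-\gamma)^2-(\beta_3-\beta_4)^2x$. Hence
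\begin{equation}\label{eq:product}
 \frac{P}{q^2}=(1-u_0)(1-u_1)(1-u_2),\qquad
 u_0:=\frac{(\beta_3-\beta_4)^2\,x}{(x-\gamma)^2},\quad
 u_1:=\frac{x}{\alpha_5},\quad
 u_2:=\frac{\alpha_2}{x}.
\end{equation}

\begin{lemma}\label{lem:approx}
At every point of $S$ we have $|u_0|,|u_1|,|u_2|<1$. Consequently,
$|P-q^2|<|q|^2$ on $S$.
\end{lemma}

\begin{proof}
On $S$ we have $r_2<|x|<r_5$, which settles $u_1$ and $u_2$. For $u_0$, note
that $|\gamma|^2=r_3r_4$ and $|\beta_3-\beta_4|^2\le r_4$. On $e_2$ we have
$|x|<r_3\le|\gamma|$, so $|u_0|\le|x|/r_3<1$. On $e_1$ we have
$|x|>r_4\ge|\gamma|$, so $|u_0|\le r_4/|x|<1$.

The remaining points of $S$ occur in Type (II), and they are the points
$\zeta(\alpha_4,r)$ with $\delta<r\le r_4$. Since
$|\beta_3-\beta_4|\,|\beta_3+\beta_4|=\delta<|\beta_4|^2$, our choice of
signs gives $|\beta_3-\beta_4|<|\beta_4|$, and hence
$|\beta_3+\beta_4|=|2\beta_4|=|\beta_4|$. Therefore
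\[
 |\gamma-\alpha_4|=|\beta_3-\beta_4|\,|\beta_4|=\delta .
\]
At $\zeta(\alpha_4,r)$ we thus have $|x-\gamma|=r$ and $|x|=|\beta_4|^2$, so
$|u_0|=\delta^2/r^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\trop=(X,Y,Z):=(\log|x|,\log|y|,\log|z|)$. We check the two
conditions from Section~\ref{sec:prelim}.

\smallskip\noindent\textbf{Lengths.}
Over each annulus, \eqref{eq:local} gives
$Y=\frac m2\log|w|+\text{const}$. The arc length parameter is $\log|w|$ over
the $e_i$, and $\frac12\log|w|$ over $b$. By \eqref{eq:m}, the velocity of
$(X,Y)$ is
\[
 (0,1)\ \text{over }e_0,\qquad (1,2)\ \text{over }e_1,\qquad
 (1,1)\ \text{over }e_2,\qquad (2,3)\ \text{over }b .
\]
These four vectors are primitive. Since $Z$ has integer slopes by (F2),
every velocity of $(X,Y,Z)$ is primitive.

\smallskip\noindent\textbf{Injectivity.}
The map $(X,Y)=(\log|x|,\frac12\log|P|)$ factors through $\pi$, and it is
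injective on $T$. Indeed, $X$ increases strictly from $\zeta(0,r_2)$ to
$\zeta(0,r_5)$, while along the arm $e_0$ the function $X$ is constant and
$Y$ decreases strictly away from $c$.

It remains to separate the two points of $\Gamma$ over a point of $S$. At
either of them, Lemma~\ref{lem:approx} gives
\[
 |y|=|q|\qquad\text{and}\qquad |y-q|\cdot|y+q|=|P-q^2|<|y|^2 .
\]
The functions $y-q$ and $y+q$ have absolute value at most $|y|$ there, and
their sum is $2y$. So one of them has absolute value exactly $|y|$, and the
other has strictly smaller absolute value. The involution $\iota$ exchanges
the two points, and it exchanges $|y-q|$ with $|y+q|$. We may therefore
label the points $p^+$ and $p^-$ so that
\begin{equation}\label{eq:sheets}
 Z=Y\ \text{ at }p^+,\qquad\qquad
 Z=Y+\log\bigl|P/q^2-1\bigr|<Y\ \text{ at }p^- .
\end{equation}
In particular, $\trop(p^+)\neq\trop(p^-)$.
\end{proof}

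In Types (V) and (VII) the set $S$ is empty, so the proof also shows that
the na\"ive tropicalization is faithful in these two cases.

\begin{example}
Consider the curve of \cite[Example 3.4]{CM} over
$\mathbb{C}\{\!\{t\}\!\}$, given by $\alpha_2=9t^{10}$,
$\beta_3=11t^2+5t^7$, $\beta_4=11t^2$ and $\beta_5=1+t^2$. Here
$(\omega_2,\omega_3,\omega_4,\omega_5)=(-10,-4,-4,0)$ and $d_{34}=-9$, so
$\Gamma$ is a theta graph with edge lengths $10$, $8$ and $12$. At $c$ we
have $(X,Y)=(-4,-8)$, and $\log|u_i|=-10,-4,-6$ for $i=0,1,2$. By
\eqref{eq:sheets}, the two trivalent vertices of $\Gamma$ map to
$(-4,-8,-8)$ and $(-4,-8,-12)$. Following the velocities along the sheet
$Z=Y$, we find that the midpoints of the three edges map to $(-4,-13,-13)$,
$(0,0,0)$ and $(-10,-14,-14)$. These points agree with those computed in
\cite[Section 6.5]{CM}.
\end{example}

We close with a complement that is not needed for Theorem~\ref{thm:main}:
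the rest of the curve does not interfere with the image of $\Gamma$. The
components of $\cX^{\an}\smallsetminus\Gamma$ are open discs, each with a
single boundary point in $\Gamma$ \cite[Section 3]{BPR13}. Sending each disc
to that point defines the retraction $\tau\colon\cX^{\an}\to\Gamma$.

\begin{proposition}\label{prop:retraction}
For $p\in(\cX^\circ)^{\an}$, the point $\tau(p)$ is determined by
$\trop(p)$.
\end{proposition}

\begin{proof}
Put $p_0=\tau(p)$. Let $D$ be the disc containing $p$, or $D=\{p\}$ if
$p\in\Gamma$. By the maximum principle, a rational function $h$ without
poles on $D$ satisfies $|h(p)|\le|h(p_0)|$, with equality exactly when $h$
has no zero on $D$.

Suppose first that $D$ contains a ramification point of $\pi$. If it lies
over $0$ or $\infty$, then $X(p)<\omega_2$ or $X(p)>\omega_5$, respectively.
If it lies over $\alpha_i$, then $X(p)=\omega_i$ and $Y(p)<Y(p_0)$, and $p_0$
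is the unique point of $\Gamma\cap\{X=\omega_i\}$ at which $Y$ is smallest.
In each case, $(X,Y)(p)$ lies outside $(X,Y)(\Gamma)$, and $X(p)$ determines
$p_0$.

Otherwise $x$ and $y$ are units on $D$, so $(X,Y)(p)=(X,Y)(p_0)$. This
determines $\pi(p_0)$, and hence $p_0$ unless $\pi(p_0)\in S$. In that case
we apply the maximum principle to $(y\mp q)/y$. If $p_0=p^-$, then
$|z/y|<1$ at $p$. If $p_0=p^+$, then $|2-z/y|<1$ at $p$, so $|z/y|=1$. Thus
$Z(p)-Y(p)$ decides between the two points.
\end{proof}

\begin{remark}
The extended skeleton of $\cX^\circ$ consists of $\Gamma$ and finitely many
trees attached to it, and it maps onto $\Trop\cX^\circ$. By
Proposition~\ref{prop:retraction}, the image of each tree meets
$\trop(\Gamma)$ in one point, and trees attached at different points have
disjoint images. So $\Trop\cX^\circ$ contains no shortcuts between points of
$\trop(\Gamma)$. Moreover, the tropical multiplicity of an edge is the sum of
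the stretching factors of the edges of the extended skeleton that map onto
it \cite[Section 5]{BPR16}. Hence every edge of $\trop(\Gamma)$ has
multiplicity one, a fact obtained in \cite{CM} by computing initial
degenerations.
\end{remark}

\end{document}
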